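\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tend}{\hfill$\blacksquare$}

\title{On the Conference Rate Needed for Full Cooperation in Gaussian Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\it\noindent
We study the Gaussian broadcast channel with a common message whose $L$ receivers hold a conference with arbitrarily many steps. We ask how fast its capacity approaches the full-cooperation rate. For a one-way conference this is Cover's problem. We first prove an upper bound that holds for every codebook and every number of steps. It shows that no conference of finite rate attains full cooperation. We then introduce a multi-step strategy, estimate-and-correct, that matches the bound up to a constant factor: the gap to full cooperation has the exact order $e^{-2(C_1+C_2)}$, where $C_1$ and $C_2$ are the two smallest conference rates. A gap $\delta$ therefore costs a total conference rate of $\frac L4\ln\frac1\delta+O(1)$. Estimate-and-forward with Gaussian codebooks needs $\frac{L-1}{2}\ln\frac1\delta+O(1)$, with any number of steps and any time-sharing. Finally, for two receivers of equal SNR and small $\delta$, we determine the required rate to within $2.25$ bits per link at every SNR.
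\end{abstract}

\section{Introduction}

The broadcast channel with interactively decoding receivers was studied by Draper, Frey and Kschischang \cite{DFK}. One transmitter sends a message to several receivers, which talk over noiseless links of finite capacity before they decode. With unlimited links they act as one receiver with several antennas, and the capacity is the \emph{full-cooperation rate} $R_\infty$. A basic question is how much conferencing it takes to reach $R_\infty$, or to come within $\delta$ of it. With two receivers, a one-way link and a single decoder, this is the problem that Cover posed for the relay channel \cite{Cover87}.

\subsection{Conferencing Strategies}

The standard conferences are built from the decode-and-forward (DAF) and estimate-and-forward (EAF) strategies of Cover and El Gamal \cite{CEG}. In the multi-cycle EAF conference of Dabora and Servetto \cite{DS}, two receivers alternately describe their outputs, as in Kaspi's two-way source code \cite{Kaspi}. Let $T$ denote the collection of descriptions. If
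\begin{equation}\label{eq:eaf}
C_1\ge I(Y_1;T|Y_2),\qquad C_2\ge I(Y_2;T|Y_1),
\end{equation}
then receiver $k$ can decode at rate $I(X;Y_k,T)$. It can use any spare link capacity to pass the message on by DAF.

For their time-sharing assignment of $T$, Dabora and Servetto observe that full cooperation requires one link to carry the Slepian--Wolf rate, and that more than two steps bring no gain. For Gaussian outputs the Slepian--Wolf rate is infinite. This leaves two questions. Can some other multi-step conference, perhaps one that exploits the codebook, reach $R_\infty$ at a finite rate? If not, is EAF the cheapest way to approach it?

\subsection{Related Work}

Wu, Barnes and \"Ozg\"ur \cite{WBO} solved Cover's problem for the Gaussian relay channel: no finite one-way rate achieves $R_\infty$. Other proofs and extensions use reverse hypercontractivity \cite{LO}, optimal transport \cite{BWO} and auxiliary random variables \cite{EGN}. Discrete channels are treated in \cite{Liu}, and two relays in \cite{WOPS,GLL}. In all of these bounds a relay's message depends on its own channel output alone, so they do not apply once the receivers reply to each other.

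For two-way conferences, one-shot and iterative schemes were compared in \cite{Ng}, and constant-gap results appear in \cite{Simeone,FY}. A constant gap does not show how $R_\infty$ is approached. Neither does the cut-set bound, which equals $R_\infty$ already at finite conference rates. We know of no earlier converse that rules out full cooperation for a Gaussian conference with unrestricted interaction.

\subsection{Main Contributions}

Let $\delta$ be the gap between $R_\infty$ and the capacity. Our results are the following.
\begin{itemize}
\item We prove an explicit upper bound for any number of receivers and conference steps (theorem \ref{thm:converse}). It gives $\delta>0$ at all finite conference rates, which settles the interactive form of Cover's problem for Gaussian channels.

\item We introduce \emph{estimate-and-correct} (theorem \ref{thm:eac}). The receivers exchange estimates with only half of the digits that EAF would need. They make up for the missing digits by exchanging a few numbers during decoding.

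\item We show that the two results match: $\delta$ is within constant factors of $e^{-2(C_1+C_2)}$, where $C_1,C_2$ are the two smallest conference rates (theorem \ref{thm:order}).

\item We show that multi-cycle EAF with Gaussian codebooks is suboptimal. With three or more receivers of equal conference rate it has the wrong exponent. With two receivers at low SNR it wastes an unbounded amount of conference rate (proposition \ref{prop:eaf} and corollary \ref{cor:universal}).
\end{itemize}
We do not determine the exact capacity, nor the exact constant in front of $e^{-2(C_1+C_2)}$.

Section \ref{sec:converse} defines the model and proves the upper bound. Section \ref{sec:eac} presents the new strategy. Section \ref{sec:cost} combines the two and compares them with EAF, and section \ref{sec:conclusions} concludes.

\section{An Upper Bound for Multi-Step Conferences}\label{sec:converse}

\subsection{Definitions}

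Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\preceq$ is the positive semidefinite order. We use the same letter for a channel symbol and for a block of symbols. There are $L\ge2$ receivers, with outputs
\[
Y_i=\sqrt{s_i}\,X+Z_i,\qquad i=1,\dots,L .
\]
Here $s_i>0$, and the noises are independent $\mN(0,1)$ across receivers and time. We write $Y=(Y_1,\dots,Y_L)$, and $Y_{-i}$ for $Y$ without $Y_i$. Let
\[
s=\sum_i s_i,\qquad R_\infty=\tfrac12\ln(1+s).
\]

\begin{definition}
A \emph{$(C_1,\dots,C_L)$-admissible conference} for blocklength $n$ is a finite sequence of steps. At step $t$, a prescribed receiver $i(t)$ announces to all receivers a message $T_t$ from a finite set $\mathcal T_t$. This message is a function of $Y_{i(t)}$ and $T_1,\dots,T_{t-1}$. We require
\[
\sum_{t:\,i(t)=i}\ln\#\mathcal T_t\le nC_i\qquad\text{for every } i.
\]
The \emph{transcript} is $T=(T_1,T_2,\dots)$. The number of steps is unrestricted and may grow with $n$.
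\end{definition}

\begin{definition}
A \emph{code} of rate $R$ consists of an encoder that maps a uniform message $W\in\{1,\dots,\lceil e^{nR}\rceil\}$ to a codeword with $|X|^2\le n$, an admissible conference, and decoders $\hat W_i=g_i(Y_i,T)$. A rate is \emph{achievable} if some sequence of codes makes $\Pr(\hat W_i\ne W)\to0$ for every $i$. The \emph{capacity} $R^*$ is the supremum of the achievable rates, and the \emph{gap} is $\delta=R_\infty-R^*$.
\end{definition}

For $L=2$ this is the single common message model of \cite{DS}, with $C_1=C_{12}$ and $C_2=C_{21}$.

\subsection{A General Upper Bound}

\begin{theorem}\label{thm:converse}
\it Let $R$ be achievable, and let $\eta_i=C_i-\big[R-\frac12\ln(1+s-s_i)\big]^+$. Then $\eta_i\ge0$. Moreover, for all $i\ne k$ and $c\in[0,1)$,
\begin{equation}\label{eq:converse}
(1-c^2)\,e^{2R}\le 1+s-2cr\sqrt{s_is_k}-c^2r^2(1+s-s_i-s_k),\qquad r=e^{-\eta_i-\eta_k}.
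\end{equation}
If only one receiver is required to decode, the same holds with $\eta_i=C_i$.
\end{theorem}

The last sentence covers the relay channel with a rate-limited link from the destination back to the relay. For two receivers of equal SNR, \eqref{eq:converse} has the form of the bound in \cite{WBO}, with the sum $\eta_1+\eta_2$ in place of the relay's share alone.

\begin{corollary}\label{cor:gap}
\it For all $i\ne k$, every achievable rate satisfies
\begin{equation}\label{eq:gap}
R_\infty-R\ \ge\ \frac{s_is_k}{2(1+s)^2}\,e^{-2(\eta_i+\eta_k)}\ \ge\ \frac{s_is_k}{2(1+s)^2}\,e^{-2(C_i+C_k)} .
\end{equation}
\end{corollary}

\begin{IEEEproof}
Drop the last term of \eqref{eq:converse} and take $c=r\sqrt{s_is_k}/(1+s)$. This gives
\[
e^{2R}\le(1+s)\frac{1-2c^2}{1-c^2}\le(1+s)e^{-c^2}.
\]
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:converse}}

\subsubsection{Overview}
Sato \cite{Sato} bounded the capacity of a broadcast channel by changing the correlation between its noises. A conference seems to forbid this, because the receivers could detect the change. We change the correlation \emph{conditionally on the transcript}, so that nothing the receivers say or decode is affected. The amount of correlation that can be created in this way is given by the next lemma, which is proved in appendix \ref{app:coupling}.

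\begin{lemma}\label{lem:coupling}
\it Let $\nu_1,\nu_2$ be distributions on $\mathbb R^n$ with finite second moments, means $m_1,m_2$, and finite differential entropies $h_1,h_2$. For every $c\in[0,1)$ they have a coupling $(Z_1',Z_2')$ such that
\[
I(Z_1';Z_2')\le-\frac n2\ln(1-c^2),\qquad
\E\ip{Z_1'}{Z_2'}\ge\ip{m_1}{m_2}+\frac{cn}{2\pi e}\,e^{(h_1+h_2)/n}.
\]
\end{lemma}

When one of the distributions is Gaussian, this is the inequality of Bai, Wu and \"Ozg\"ur \cite{BWO}. In a conference neither is Gaussian. The limit $c\to1$ gives Fathi's symmetrized Talagrand inequality \cite{Fathi}, a form of the Blaschke--Santal\'o inequality, and closely related functional inequalities appear in \cite{NT}. We claim no novelty for the lemma itself.

\subsubsection{The Noise Content of the Transcript}
Fix a sequence of codes with vanishing error probability and a receiver $l$ that decodes. Let $T^+=(T,\hat W_l)$. Each component of $T^+$ is a function of one receiver's output and of the earlier components. Hence the set of outputs that produce a given value of $T^+$ is a product of $L$ sets, one for each receiver.

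It follows that $Z_1,\dots,Z_L$ are independent given $(W,T^+)$. Each is a standard Gaussian vector conditioned on a set of positive probability, so it has a finite second moment and finite entropy. Define $\bar\eta_i\ge0$ by
\[
n\bar\eta_i=I(Z_i;T^+|W)=\tfrac n2\ln(2\pi e)-h(Z_i|W,T^+).
\]
By the independence of the noises and Fano's inequality,
\[
n\bar\eta_i\le I(Z_i;T^+|W,Z_{-i})=H(T^+|W,Y_{-i})\le H(T|W,Y_{-i})+o(n).
\]
Given $Y_{-i}$, the transcript is determined by the messages of receiver $i$. Therefore $H(T|Y_{-i})\le nC_i$, and $\bar\eta_i\le C_i+o(1)$. If some receiver other than $i$ decodes, then also
\[
nR\le I(W;Y_{-i},T)+o(n)\le\tfrac n2\ln(1+s-s_i)+nC_i-H(T|W,Y_{-i})+o(n).
\]
Thus $\bar\eta_i\le\eta_i+o(1)$ in both cases of the theorem. In particular $\eta_i\ge0$.

\subsubsection{Recoupling the Noises}
Given $(W,T^+)$, draw $(Z_i',Z_k')$ from the coupling that lemma \ref{lem:coupling} provides for the conditional laws of $Z_i$ and $Z_k$. Draw this pair independently of the other noises, and put $Z_j'=Z_j$ for $j\notin\{i,k\}$. Let $Y_j'=\sqrt{s_j}X+Z_j'$.

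Each $Y'_j$ lies almost surely in the set that $T^+$ prescribes for receiver $j$. So $Y'$ produces the same $T^+$ as $Y$, and
\begin{equation}\label{eq:fano}
nR\le I(W;T^+)+o(n)\le h(Y')-h(Z'|W)+o(n).
\end{equation}
Since $T^+$ is a function of $(W,Z')$, and also of $(W,Z)$,
\begin{align}
h(Z'|W)&=h(Z'|W,T^+)+H(T^+|W)\nonumber\\
&\ge h(Z|W,T^+)+\tfrac n2\ln(1-c^2)+H(T^+|W)\nonumber\\
&=\tfrac{nL}2\ln(2\pi e)+\tfrac n2\ln(1-c^2).\label{eq:noise}
\end{align}

\subsubsection{Combining the Bounds}
For every $j$, the pair $(W,Z_j')$ has the law of $(W,Z_j)$. Hence $\E|Z_j'|^2=n$ and $\E\ip{X}{Z_j'}=0$.

Let $m_j=\E[Z_j|W,T^+]$. For $j\ne j'$, conditional independence gives $\E\ip{m_j}{m_{j'}}=\E\ip{Z_j}{Z_{j'}}=0$. Therefore $\E\ip{Z_j'}{Z_{j'}'}=0$ for every pair except $\{i,k\}$. For that pair, lemma \ref{lem:coupling} and Jensen's inequality give
\[
\rho:=\tfrac1n\E\ip{Z_i'}{Z_k'}\ge c\,e^{-\bar\eta_i-\bar\eta_k}\ge cr-o(1).
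\]

Let $u=(\sqrt{s_1},\dots,\sqrt{s_L})^T$. Let $E_{ik}$ have ones in positions $(i,k)$ and $(k,i)$ and zeros elsewhere. The time-averaged second-moment matrix of $Y'$ is at most $uu^T+I+\rho E_{ik}$, so
\[
h(Y')\le\tfrac{nL}{2}\ln(2\pi e)+\tfrac n2\ln\det(uu^T+I+\rho E_{ik}).
\]
The determinant equals
\[
1+s-2\rho\sqrt{s_is_k}-\rho^2(1+s-s_i-s_k),
\]
which decreases in $\rho\ge0$. Substituting this and \eqref{eq:noise} into \eqref{eq:fano}, and letting $n\to\infty$, proves \eqref{eq:converse}. \tend

\subsection{Two Receivers of Equal SNR}

\begin{corollary}\label{cor:two}
\it Let $L=2$, $s_1=s_2=\sigma$ and $C_1=C_2=C$. For $\frac12\ln(1+\sigma)<R<R_\infty$, put $x=e^{2R}$ and $g=1+2\sigma-x$. Let $C(R)$ be the infimum of the link capacities at which $R$ is achievable. Then
\begin{equation}\label{eq:two}
\frac14\ln\frac{\sigma^2+g}{xg}\ \le\ C(R)-\frac12\ln\frac{x}{1+\sigma}\ \le\ \frac14\ln\frac\sigma g .
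\end{equation}
\end{corollary}

\begin{IEEEproof}
Here \eqref{eq:converse} reads $g-2cr\sigma+c^2(x-r^2)\ge0$. Take $c=r\sigma/(x-r^2)$, which is below $1$ because $r\le1$ and $x>1+\sigma$. We get $r^2\le xg/(\sigma^2+g)$, which is the lower bound.

For the upper bound, let receiver 1 describe $Y_1$ with Gaussian quantization noise of variance $g/(\sigma-g)$. Receiver 2 can then decode at rate $R$. The rate in \eqref{eq:eaf} is $\frac12\ln\frac{x}{1+\sigma}+\frac12\ln\frac\sigma g$. Receiver 2 replies with a bin index of the message at rate $\frac12\ln\frac x{1+\sigma}$, and receiver 1 decodes. Exchange the roles for half of the time.
\end{IEEEproof}

The two sides of \eqref{eq:two} differ by at most $\frac14\ln(2+1/\sigma)$. For $\sigma\ge1$ this is less than $0.4$ bit, at every rate $R$. The left side is positive, because $\sigma^2+g-xg=(\sigma-g)^2$. Hence the cut-set bound $\min\{\frac12\ln(1+\sigma)+C,\,R_\infty\}$ is not attained for any $C>0$, however many steps are used.

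\section{Estimate-and-Correct}\label{sec:eac}

\subsection{An Achievable Rate}

\begin{theorem}\label{thm:eac}
\it If every receiver has conference rate $C$, then
\[
\limsup_{C\to\infty}\ e^{4C}\delta\ \le\ 60\,\big(1+\max_i s_i\big)^2\Big(\frac{s}{1+s}\Big)^2 .
\]
\end{theorem}

\subsection{An Intuitive View}

At rate $C$ a receiver can describe its output with a mean squared error $v$ of order $e^{-2C}$. Decoding from these descriptions loses a rate of order $v$. Theorem \ref{thm:eac} asks for a loss of order $v^2$.

Suppose that the message is decoded in layers, one bit of each block at a time. To decode a layer without loss, the receivers need the posterior probability of that bit. This is a smooth function $f(S)$ of the sufficient statistic $S=\sum_i\sqrt{s_i}Y_i$. Let $\hat S=\sum_i\sqrt{s_i}\hat Y_i$ be its public estimate. Then
\[
f(S)\approx f(\hat S)+\sum_i\sqrt{s_i}\,\ip{\nabla f(\hat S)}{Y_i-\hat Y_i}.
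\]
The first-order term is a sum of $L$ scalars, and each receiver can compute one of them. Once they are announced, the remaining error is of second order, and the loss is of order $v^2$. The second-order term contains inner products between the errors of different receivers. Theorem \ref{thm:converse} shows that its cost cannot be avoided.

Two more ingredients are needed. The number of layers must be much smaller than the block length, so that the scalars are cheap. A random inner code of rate slightly above $R_\infty$ achieves this. Also, the Hessian of $f$ is large in a few directions, and the estimates must be refined in those directions. The next lemma shows that the total cost of the refinements is bounded.

\subsection{A Refinement Schedule}

Let $\xi\in\mathbb R^B$ have a finite second moment. Let $U_1,\dots,U_m$ be binary random variables, let $\mF_0$ be a $\sigma$-field, and put $\mF_j=\sigma(\mF_0,U_1,\dots,U_j)$. Assume that $p_j=\Pr(U_j=1|\mF_{j-1})$ lies in $(0,1)$. Define
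\[
\bar\xi_j=\E[\xi|\mF_j],\qquad \Sigma_j=\operatorname{Cov}(\xi|\mF_j),\qquad
D_j=\E\big[(U_j-p_j)(\xi-\bar\xi_{j-1})(\xi-\bar\xi_{j-1})^T\,\big|\,\mF_{j-1}\big].
\]

\begin{lemma}\label{lem:schedule}
\it There are matrices $I=A_0\preceq A_1\preceq\dots\preceq A_m$, with $A_j$ determined by $\mF_{j-1}$, such that
\[
\sum_{j=1}^m\tr(A_j^{-1}D_jA_j^{-1}D_j)\le\ln\det A_m,\qquad
\E\ln\det A_m\le2\,\E\ln\det(I+\Sigma_0).
\]
\end{lemma}

The matrices accumulate squared increments, much as in full-matrix adaptive gradient methods \cite{DHS}.

\begin{IEEEproof}
Put
\[
F=A_{j-1}^{-1/2}D_jA_{j-1}^{-1/2},\qquad
A_j=A_{j-1}^{1/2}\,\frac{I+(I+4F^2)^{1/2}}{2}\,A_{j-1}^{1/2}.
\]
To each eigenvalue $\lambda$ of $F$ corresponds an eigenvalue $a\ge1$ of the middle factor, with $a^2-\lambda^2=a$. From this we read off that $A_j\pm D_j\succ0$ and that
\begin{align}
\tr(A_j^{-1}D_jA_j^{-1}D_j)&=\sum\frac{a-1}{a}\le\ln\det A_j-\ln\det A_{j-1},\label{eq:s1}\\
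\det(A_j+D_j)\det(A_j-D_j)&=\det A_j\,\det A_{j-1},\label{eq:s2}\\
\tfrac12(A_j+D_j)^{-1}+\tfrac12(A_j-D_j)^{-1}&=A_{j-1}^{-1}.\label{eq:s3}
\end{align}
Summing \eqref{eq:s1} over $j$ proves the first claim.

For the second claim, let
\[
\Psi_j=2\ln\det(A_j+\Sigma_j)-\ln\det A_j .
\]
We show that $\E[\Psi_j|\mF_{j-1}]\le\Psi_{j-1}$. Write $\Sigma=\Sigma_{j-1}$. We have
\[
\Sigma_j\preceq\E\big[(\xi-\bar\xi_{j-1})(\xi-\bar\xi_{j-1})^T\,\big|\,\mF_j\big]=\Sigma+\zeta D_j,
\qquad \zeta=\frac{U_j-p_j}{p_j(1-p_j)} .
\]
Given $\mF_{j-1}$, the variable $\zeta$ has mean zero and $|\zeta|\ge1$. The function $z\mapsto\ln\det(A_j+\Sigma+zD_j)$ is concave, so outside $(-1,1)$ it lies below the line through its values at $\pm1$. Therefore
\begin{align*}
2\,\E[\ln\det(A_j+\Sigma_j)\,|\,\mF_{j-1}]
&\le\sum_{\pm}\ln\det(A_j\pm D_j+\Sigma)\\
&=\sum_\pm\ln\det(A_j\pm D_j)+\sum_\pm\ln\det\big(I+\Sigma^{1/2}(A_j\pm D_j)^{-1}\Sigma^{1/2}\big)\\
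&\le\ln\det A_j+\ln\det A_{j-1}+2\ln\det\big(I+\Sigma^{1/2}A_{j-1}^{-1}\Sigma^{1/2}\big).
\end{align*}
The last step uses \eqref{eq:s2}, \eqref{eq:s3} and the concavity of $\ln\det$. The right side equals $\ln\det A_j+\Psi_{j-1}$, as required. Finally, $\Psi_m\ge\ln\det A_m$ and $\Psi_0=2\ln\det(I+\Sigma_0)$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:eac}}

\subsubsection{Overview of Coding Strategy}
The transmission consists of $N$ inner blocks of $B$ symbols each. A multilevel outer code \cite{IH} runs across the inner blocks and is decoded one layer at a time. The receivers confer before each layer. For a small $v>0$, set
\[
v_0=\sqrt v,\quad B=\lceil\ln^4(1/v)\rceil,\quad\Delta=B^{2/3},\quad m=\lceil20\Delta\rceil,\quad M=\lceil e^{BR_\infty+\Delta}\rceil .
\]
We let $N\to\infty$ first. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $v\to0$ with the channel fixed. We use public randomness, which is fixed at the end by averaging.

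We describe the scheme with inputs of variance $1$. Running it with variance $1-v^3$ instead changes the rates by $o(v^2)$. The codewords that violate the power constraint then have vanishing probability as $N\to\infty$, and can be replaced by zero.

\subsubsection{Code Construction at the Transmitter}
Each inner block has its own public inner code $\mC$. It consists of vectors $x_1,\dots,x_M\sim\mN(0,I_B)$ and uniform bits $b_j(w)$, for $j\le m$ and $w\le M$, all independent. Define a joint distribution by
\[
J\text{ uniform on }\{1,\dots,M\},\qquad X=x_J,\qquad U_j=b_j(J)\oplus N_j,
\]
where the $N_j$ are independent Bernoulli$(1/4)$ bits. We write $U^j=(U_1,\dots,U_j)$.

The outer code is a random superposition code of length $N$ with the $m+1$ layers $U_1,\dots,U_m,J$. Each layer is generated from its conditional distribution given $\mC$ and the previous layers. Along the transmitted codeword, the inner blocks are thus i.i.d.\ with the distribution above.

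Let $\varphi_j(w)=\Pr(U_j=1|J=w,\mC)\in\{\frac14,\frac34\}$. For $y\in\mathbb R^B$, define a probability vector $\mu_{j,y}$ and a function $f_j$ by
\[
\mu_{j,y}(w)\propto\Pr(U^{j-1}|J=w,\mC)\,e^{\ip{x_w}{y}-s|x_w|^2/2},\qquad
f_j(y)=\sum_w\mu_{j,y}(w)\varphi_j(w).
\]
With $S=\sum_i\sqrt{s_i}Y_i$, we have $f_j(S)=\Pr(U_j=1|Y,U^{j-1},\mC)\in[\frac14,\frac34]$.

\subsubsection{Encoding at the Receivers}
We first list what is made public in each inner block. Below, all vectors $G$ are independent $\mN(0,I_B)$.
\begin{itemize}
\item \emph{Initial estimates.} Receiver $i$ publishes a coarse estimate $Y_i^c=Y_i+\sqrt{v_0}\,G_i^c$, and then a fine estimate $O_{i,0}=Y_i+\sqrt v\,G_{i,0}$. Put $S^c=\sum_i\sqrt{s_i}Y_i^c$.

Apply lemma \ref{lem:schedule} with $\xi=\sqrt{1+s}\,X$ and $\mF_0=\sigma(\mC,S^c)$. Let $\Gamma_0=I$ and $\Gamma_j=A_j-A_{j-1}$. Once $U^{j-1}$ has been decoded, every receiver knows $D_j$, $A_j$ and $f_j$.

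\item \emph{Refinement before layer $j\le m$.} Receiver $i$ publishes $O_{i,j}=\Gamma_j^{1/2}Y_i+\sqrt v\,G_{i,j}$. The current estimates are
\[
\hat Y_{i,j}=A_j^{-1}\sum_{l=0}^j\Gamma_l^{1/2}O_{i,l},\qquad\hat S_j=\sum_i\sqrt{s_i}\,\hat Y_{i,j}.
\]

\item \emph{Correction before layer $j\le m$.} Receiver $i$ publishes the number $\sqrt{s_i}\,\ip{\nabla f_j(\hat S_j)}{Y_i-\hat Y_{i,j}}$, rounded to a multiple of $v^2$. Call the rounded value $\kappa_{i,j}$.
\end{itemize}
Let $V_j$ denote everything published before layer $j$ is decoded.

The matrices $A_j$ depend only on $(\mC,S^c,U^m)$, and not on the vectors $G_{i,l}$. So for each $j$, given $(\mC,J,U^m,Y,Y^c)$,
\begin{equation}\label{eq:errors}
\text{the errors } Y_i-\hat Y_{i,j},\ i=1,\dots,L,\ \text{ are independent }\mN(0,vA_j^{-1}).
\end{equation}
The best linear estimate of $X$ from $S^c$ shows that $\E\tr\Sigma_0\le B(1+v_0)$. Lemma \ref{lem:schedule} and Jensen's inequality then give
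\begin{equation}\label{eq:logdet}
\E\ln\det A_m\le2B\ln(2+v_0).
\end{equation}

\subsubsection{The Conference Rates}
The noisy estimates are published by means of the conditional strong functional representation lemma \cite{LEG}, which we use in the following form. Let $\Pi$ be public, and let $I=I(Y_i;O|\Pi)$ be finite. There is a public random variable $\Omega$, independent of $(Y_i,\Pi)$, such that $O$ can be generated as a function of $(Y_i,\Pi,\Omega)$ and
\[
H(O|\Pi,\Omega)\le I+\ln(I+1)+4 .
\]
Receiver $i$ generates $O$ in this way, with a fresh $\Omega$ each time, and sends it with a prefix code. As $N\to\infty$, the total length at each step concentrates around its mean, so messages of fixed length suffice.

Take for $\Pi$ the inner code, the decoded layers and the earlier publications. Apply the Gaussian maximum-entropy bound to $Y_i^c$, to $O_{i,0}-Y_i^c$, and to $O_{i,j}-\Gamma_j^{1/2}\hat Y_{i,j-1}$ given $(A_{j-1},A_j)$. Using \eqref{eq:errors} for the third, we obtain
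\begin{align*}
I(Y_i;Y_i^c|\Pi)&\le\tfrac B2\ln\big(1+(1+s_i)/v_0\big),\\
I(Y_i;O_{i,0}|\Pi)&\le\tfrac B2\ln(1+v_0/v),\\
I(Y_i;O_{i,j}|\Pi)&\le\tfrac12\,\E[\ln\det A_j-\ln\det A_{j-1}],\qquad1\le j\le m .
\end{align*}
The overhead for these $m+2$ descriptions is $O(m\ln B)=o(B)$.

Let $\varrho=\max_w|x_w|$. Since $\ln M=O(B)$, we have $\E\varrho^p=O(B^{p/2})$ for every fixed $p$. Also $|\nabla f_j|\le\varrho$, since $\nabla f_j$ is the covariance of $\varphi_j(w)$ and $x_w$ under $\mu_{j,y}$. Hence the integer $\kappa_{i,j}/v^2$ has mean absolute value $O(B/v^2)$, and entropy $O(\ln(1/v))$. All the corrections together cost $O(m\ln(1/v))=o(B)$.

Adding up and using \eqref{eq:logdet}, receiver $i$ needs a conference rate of at most
\begin{equation}\label{eq:cost}
\frac12\ln\frac{4(1+s_i)}{v}+o(1).
\end{equation}

\subsubsection{Decoding at the Receivers}
Every receiver decodes layer $j\le m$ from $V_j$, and decodes the last layer from $S^c$. Suppose that the earlier layers are correct. Then the competing codewords of layer $j$ are independent of $V_j$ given $(U^{j-1},\mC)$. By the usual threshold-decoding argument, any rate per inner block below
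\[
\sum_{j=1}^mI(U_j;V_j|U^{j-1},\mC)+I(J;S^c|U^m,\mC)
\]
is achievable. Compare this with
\[
I(J;Y|\mC)=\sum_{j=1}^mI(U_j;Y|U^{j-1},\mC)+I(J;Y|U^m,\mC).
\]

Let $q_j\in[\frac14,\frac34]$ be any function of $(V_j,U^{j-1},\mC)$. Given $(Y,V_j,U^{j-1},\mC)$, the bit $U_j$ equals $1$ with probability $f_j(S)$. The divergence between Bernoulli$(f)$ and Bernoulli$(q)$ is at most $(f-q)^2/(q(1-q))$. Therefore
\[
H(U_j|V_j,U^{j-1},\mC)-H(U_j|Y,U^{j-1},\mC)\le\tfrac{16}3\,\E(f_j(S)-q_j)^2 .
\]
The loss per inner block, relative to $BR_\infty$, is thus at most
\begin{equation}\label{eq:loss}
\big[BR_\infty-I(J;Y|\mC)\big]+H(J|S^c,U^m,\mC)+\frac{16}3\sum_{j=1}^m\E(f_j(S)-q_j)^2 .
\end{equation}
Appendix \ref{app:inner} shows that the first two terms are $o(v^2)$.

\subsubsection{The Error After Correction}
For a probability vector $\mu$ on $\{1,\dots,M\}$, define
\[
\mathcal H_j(\mu)=\E_\mu\big[(\varphi_j-\E_\mu\varphi_j)(x-\E_\mu x)(x-\E_\mu x)^T\big].
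\]
Differentiating twice gives $\nabla^2f_j(y)=\mathcal H_j(\mu_{j,y})$. The law of $J$ given $\mF_{j-1}$ is
\[
\nu_j(w)\propto\Pr(U^{j-1}|J=w,\mC)\exp\frac{\ip{x_w}{S^c}-s|x_w|^2/2}{1+v_0}.
\]
By the definition of $D_j$, the matrix $H_j:=\mathcal H_j(\nu_j)$ equals $D_j/(1+s)$.

Put $e_j=S-\hat S_j$. For $y$ on the segment between $\hat S_j$ and $S$, the unnormalized log-weights of $\mu_{j,y}$ and $\nu_j$ differ by at most
\[
\theta_j=\varrho\,\big(|e_j|+|S-S^c|+v_0|S^c|\big)+sv_0\varrho^2 .
\]
Tilting a probability vector by a function bounded by $\theta$ moves it by at most $\theta$ in $\ell_1$. The map $\mathcal H_j$ is Lipschitz from $\ell_1$ to the operator norm, with constant $O(\varrho^2)$. Taylor's theorem therefore gives
\[
f_j(S)=f_j(\hat S_j)+\sum_i\kappa_{i,j}+\tfrac12\ip{e_j}{H_je_j}+\epsilon_j,
\qquad|\epsilon_j|\le O(\varrho^2\theta_j|e_j|^2)+Lv^2 .
\]
For every fixed $p$, the $L^p$ norms of $\varrho$, $|e_j|$ and $\theta_j$ are $O(B^{1/2})$, $O((vB)^{1/2})$ and $O(v^{1/4}B)$, uniformly in $j$. For $e_j$ this follows from \eqref{eq:errors} and $A_j\succeq I$. By H\"older's inequality,
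\begin{equation}\label{eq:remainder}
\sum_j\E\epsilon_j^2=O(mv^{5/2}B^6)=o(v^2).
\end{equation}

By \eqref{eq:errors}, $e_j$ is $\mN(0,svA_j^{-1})$ given $\mF_{j-1}$. So $\frac12\ip{e_j}{H_je_j}$ has the publicly known conditional mean $\frac{sv}2\tr(A_j^{-1}H_j)$, and its conditional variance is
\[
\frac12\Big(\frac{sv}{1+s}\Big)^2\tr(A_j^{-1}D_jA_j^{-1}D_j).
\]
Let $q_j$ be the point of $[\frac14,\frac34]$ nearest to
\[
f_j(\hat S_j)+\sum_i\kappa_{i,j}+\frac{sv}2\tr(A_j^{-1}H_j).
\]
Clipping can only reduce the error. Lemma \ref{lem:schedule}, \eqref{eq:logdet}, \eqref{eq:remainder} and Minkowski's inequality now give
\begin{equation}\label{eq:sumsq}
\sum_{j=1}^m\E(f_j(S)-q_j)^2\le(\ln2+o(1))\,B\Big(\frac{sv}{1+s}\Big)^2 .
\end{equation}

\subsubsection{Combining the Bounds}
By \eqref{eq:loss} and \eqref{eq:sumsq}, the loss per channel use is at most
\[
\Big(\frac{16}3\ln2+o(1)\Big)\Big(\frac{sv}{1+s}\Big)^2 .
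\]
By \eqref{eq:cost}, conference rate $C$ allows $v=(4+o(1))(1+\max_is_i)e^{-2C}$. Since $\frac{256}3\ln2<60$, the theorem follows. \tend

\section{The Cost of Full Cooperation}\label{sec:cost}

\subsection{The Exact Order of the Gap}

\begin{theorem}\label{thm:order}
\it For every $L\ge2$ and all $s_1,\dots,s_L>0$ there is a constant $K$ with the following property. If the receivers are numbered so that $C_1\le C_2\le\dots\le C_L$, and if $C_1\ge R_\infty$, then
\[
K^{-1}e^{-2(C_1+C_2)}\ \le\ \delta\ \le\ Ke^{-2(C_1+C_2)} .
\]
Consequently, the least total conference rate $\sum_iC_i$ that achieves a gap $\delta$ is $\frac L4\ln\frac1\delta+O(1)$ as $\delta\to0$.
\end{theorem}

\begin{IEEEproof}
The lower bound is corollary \ref{cor:gap}. For the upper bound, let $a=\frac12(C_1+C_2)-R_\infty$, and choose $t\in[0,1]$ with $(1-t)a=C_1-R_\infty$. We time-share two schemes.

For a fraction $1-t$ of the time, use estimate-and-correct with rate $a$ at each receiver. By theorem \ref{thm:eac} the loss is $O(e^{-4a})$. This holds for all $a\ge0$, since the loss never exceeds $R_\infty$.

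For the remaining fraction $t$, use EAF towards receiver 1. Each other receiver describes its output at rate $2a$, with Gaussian quantization noise of variance $v'\le(1+s)/(e^{4a}-1)$. Receiver 1 decodes with a loss of at most $\min\{v'/2,R_\infty\}=O(e^{-4a})$. It then announces this part of the message.

Receiver 1 uses rate at most $(1-t)a+tR_\infty\le C_1$. Every other receiver uses $(1+t)a\le C_2$. This proves the upper bound.

For the last statement, \eqref{eq:gap} requires $C_i+C_k\ge\frac12\ln\frac1\delta-O(1)$ for every pair. Averaging over the pairs gives the lower bound on $\sum_iC_i$, and equal rates attain it.
\end{IEEEproof}

Interaction is essential here. Suppose that all receivers speak once, simultaneously, at rate $C$. Then the message of receiver $k$ has no effect on its own decision. The single-decoder case of theorem \ref{thm:converse} with $C_k=0$ shows that the gap is at least a constant times $e^{-2C}$. A multi-step conference therefore doubles the exponent.

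\subsection{Comparison with Estimate-and-Forward}

By \emph{EAF with Gaussian codebooks} we mean any time-sharing of schemes of the following form. The input is $X\sim\mN(0,1)$. The descriptions $T$, which may be formed in any number of cycles, satisfy the Markov chain $X-Y-T$. Receiver $i$ spends at least $I(Y_i;T|Y_{-i})$, as in \eqref{eq:eaf}. Some receiver $k$ decodes first, at a rate of at most $I(X;Y_k,T)$. This includes the multi-cycle conference of \cite{DS} with a Gaussian input.

\begin{proposition}\label{prop:eaf}
\it Let $\alpha=\min_is_i/(1+s)$. With conference rate $C$ at every receiver, EAF with Gaussian codebooks falls short of $R_\infty$ by at least
\[
\frac{L-1}{2L}\ln\Big(1+\alpha\,e^{-2LC/(L-1)}\Big).
\]
\end{proposition}

\begin{IEEEproof}
Consider a phase in which $k$ decodes first, and a receiver $i\ne k$ that spends rate $C'$ in this phase. We can write $X$ as a linear function of $Y$ plus Gaussian noise of variance $1/(1+s)$ that is independent of $(Y,T)$. Given $Y_{-i}$, the linear function is Gaussian with variance
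\[
\frac1{1+s-s_i}-\frac1{1+s}\ \ge\ \frac{\alpha}{1+s}.
\]
Conditioning on $T$ reduces its entropy by at most $C'$. The conditional entropy power inequality gives
\[
R_\infty-I(X;Y_k,T)\ge h(X|Y_{-i},T)-h(X|Y)\ge\tfrac12\ln(1+\alpha e^{-2C'}).
\]
The right side is convex and decreasing in $C'$. Some receiver $i$ decodes first for at most a fraction $1/L$ of the time. Choose a set of phases of total length $(L-1)/L$ in which it does not. Its average rate over these phases is at most $LC/(L-1)$, and Jensen's inequality completes the proof.
\end{IEEEproof}

The same argument applies to unequal rates. In every phase $L-1$ receivers must describe their outputs, so EAF needs a total rate of $\frac{L-1}2\ln\frac1\delta+O(1)$. For $L\ge3$ this exceeds the optimum by the factor $2(L-1)/L$, which tends to $2$.

For $L=2$ the exponents agree, but the dependence on the SNR does not.

\begin{corollary}\label{cor:universal}
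\it Let $L=2$, $s_1=s_2=\sigma$ and $C_1=C_2=C$. For every $\sigma>0$,
\[
\frac12\Big(\frac\sigma{1+\sigma}\Big)^2\le\liminf_{C\to\infty}e^{4C}\delta\le\limsup_{C\to\infty}e^{4C}\delta\le241\Big(\frac\sigma{1+\sigma}\Big)^2 .
\]
\end{corollary}

\begin{IEEEproof}
As $C\to\infty$ we have $R^*\to R_\infty$, so $\eta_i=C-\frac12\ln\frac{1+2\sigma}{1+\sigma}+o(1)$. The lower bound follows from \eqref{eq:gap}. The upper bound in \eqref{eq:two} gives
\[
\limsup e^{4C}\delta\le\Big(1+\frac1{2\sigma}\Big)\Big(\frac\sigma{1+\sigma}\Big)^2,
\]
which suffices for $\sigma\ge1/480$. Theorem \ref{thm:eac} gives
\[
\limsup e^{4C}\delta\le\frac{240(1+\sigma)^4}{(1+2\sigma)^2}\Big(\frac\sigma{1+\sigma}\Big)^2,
\]
which suffices for $\sigma\le1/480$.
\end{IEEEproof}

\subsection{Discussion}

\begin{itemize}
\item Corollary \ref{cor:universal} determines the link capacity needed for a sufficiently small gap to within $\frac14\log_2482<2.25$ bits, at every SNR.

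\item At low SNR the optimal gap is of order $\sigma^2e^{-4C}$. By proposition \ref{prop:eaf}, the gap of EAF is at least of order $\sigma e^{-4C}$. So even with two receivers, EAF wastes at least $\frac14\ln\frac1\sigma-O(1)$ per link.

\item Estimate-and-correct uses $O(C^{8/3})$ conference steps, independently of the outer blocklength. We do not know whether a bounded number of steps can achieve the optimal exponent for $L\ge3$.

\item The upper bound also holds when messages travel over point-to-point links, with $C_i$ the total outgoing capacity of receiver $i$. For $L\ge3$, our achievability result uses the assumption that every message is heard by all receivers.
\end{itemize}

\section{Conclusions}\label{sec:conclusions}

We determined, up to an additive constant, the total conference rate at which Gaussian receivers come within a given distance of full cooperation. No finite rate removes the gap, whatever the codebook and the number of steps. The gap is governed by the sum of the two smallest conference rates. Multi-cycle EAF with Gaussian codebooks does not achieve this tradeoff in general. It is achieved by a conference in which the receivers exchange coarser estimates and then correct the posterior probabilities as decoding proceeds. The exact constant in the gap, the exact capacity at moderate conference rates, and the corresponding results for coded modulation remain open.

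\appendices

\section{Proof of Lemma \ref{lem:coupling}}\label{app:coupling}

Let $\gamma$ be the standard Gaussian density on $\mathbb R^n$, and let $G,G'$ be independent with this density. By Brenier's theorem, for $a=1,2$ there is a convex function $\phi_a$ such that $\Phi_a=\nabla\phi_a$ maps $\gamma$ to $\nu_a$.

The distributional Hessian of $\phi_a$ is a positive semidefinite matrix-valued measure. Let $Q_a$ be the density of its absolutely continuous part. By McCann's theorem \cite{McCann}, \cite[ch.~4]{Villani}, the Jacobian equation
\[
\gamma(z)=\nu_a(\Phi_a(z))\det Q_a(z)
\]
holds almost everywhere, where $\nu_a$ also denotes the density. Taking logarithms and expectations,
\begin{equation}\label{eq:MA}
\E\ln\det Q_a(G)=h_a-\tfrac n2\ln(2\pi e).
\end{equation}

Let $G_t=tG+\sqrt{1-t^2}\,G'$, and take $Z_1'=\Phi_1(G)$ and $Z_2'=\Phi_2(G_c)$. By data processing,
\[
I(Z_1';Z_2')\le I(G;G_c)=-\tfrac n2\ln(1-c^2).
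\]

It remains to bound $\psi(c)$, where $\psi(t)=\E\ip{\Phi_1(G)}{\Phi_2(G_t)}$. Expand $\Phi_a=\sum_{k\ge0}\Phi_a^{(k)}$ in Hermite polynomials, with $\Phi_a^{(k)}$ of degree $k$. Then
\[
\psi(t)=\sum_kt^k\,\E\ip{\Phi_1^{(k)}(G)}{\Phi_2^{(k)}(G)},\qquad\psi(0)=\ip{m_1}{m_2}.
\]
For $0<t<1$, consider the smooth map
\[
z\mapsto\E\,\Phi_a(\sqrt t\,z+\sqrt{1-t}\,G')=\sum_kt^{k/2}\Phi_a^{(k)}(z).
\]
Write its Jacobian as $\sqrt t\,P_a^t(z)$. The matrix $P_a^t$ is a Gaussian average of the distributional Hessian of $\phi_a$. It is therefore symmetric, and
\[
P_a^t(z)\succeq\E\,Q_a(\sqrt t\,z+\sqrt{1-t}\,G').
\]
By the concavity of $\ln\det$, the expectation $\E\ln\det P_a^t(G)$ is at least the right side of \eqref{eq:MA}.

The Hermite components are eigenfunctions of the Ornstein--Uhlenbeck operator, so
\[
t\,\E\tr\big(P_1^t(G)P_2^t(G)\big)=\sum_kk\,t^k\,\E\ip{\Phi_1^{(k)}(G)}{\Phi_2^{(k)}(G)}=t\,\psi'(t).
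\]
Positive semidefinite matrices satisfy $\tr(P_1P_2)\ge n(\det P_1\det P_2)^{1/n}$. With Jensen's inequality this gives
\[
\psi'(t)\ge n\exp\Big(\frac1n\,\E\big[\ln\det P_1^t(G)+\ln\det P_2^t(G)\big]\Big)\ge\frac n{2\pi e}\,e^{(h_1+h_2)/n}.
\]
Integrating from $0$ to $c$ completes the proof. \tend

\section{Estimates for the Inner Code}\label{app:inner}

We show that the first two terms of \eqref{eq:loss} are $e^{-\Omega(B^{1/3})}$. This is $o(v^2)$, because $B^{1/3}\ge\ln^{4/3}(1/v)$. We use Bernstein's inequality in the following form: a sum of $O(B)$ independent terms with bounded sub-exponential norms deviates from its mean by $\Delta/2$ or more with probability $e^{-\Omega(\Delta^2/B)}=e^{-\Omega(B^{1/3})}$.

\subsubsection{The First Term}
Let $P_Y$ be the output distribution for an i.i.d.\ Gaussian input, and let $\imath$ be the corresponding information density of $(X,Y)$ over $B$ symbols. It is a sum of $B$ i.i.d.\ sub-exponential terms, and its mean is $BR_\infty$. As in \cite{Hayashi}, Jensen's inequality over the codewords that were not sent gives
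\[
BR_\infty-I(J;Y|\mC)=\E\,D(P_{Y|\mC}\|P_Y)\le\E\ln\big(1+e^{\imath}/M\big).
\]
The right side is at most
\[
e^{-\Delta/2}+\E\big[(1+|\imath|)\,\mathbf 1\{\imath>BR_\infty+\Delta/2\}\big].
\]
This is $e^{-\Omega(B^{1/3})}$ by the Cauchy--Schwarz and Bernstein inequalities.

\subsubsection{The Second Term}
The words $(x_w,b_1(w),\dots,b_m(w))$ form a random code for the channel with output $(S^c,U^m)$. This channel consists of $B$ uses of a Gaussian channel with SNR $s/(1+v_0)$ and $m$ uses of a binary symmetric channel with crossover probability $1/4$. The latter has capacity above $0.13$.

The information density $\imath'$ of this channel therefore has mean at least $BR_\infty-Bv_0/2+2.6\Delta$. For small $v$ this exceeds $\ln M+1.5\Delta$. Threshold decoding of $J$ has error probability at most
\[
\Pr(\imath'\le\ln M+\Delta/2)+e^{-\Delta/2}=e^{-\Omega(B^{1/3})}.
\]
Since $\ln M=O(B)$, Fano's inequality gives $H(J|S^c,U^m,\mC)=e^{-\Omega(B^{1/3})}$. \tend

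\end{document}
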